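\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\KX}{\KK\langle X\rangle}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\df}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Difference Algebra and Noncommutative Automata]{Applications of Difference Algebra to Noncommutative Polynomial Automata}
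\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.}
We prove that zeroness is decidable for automata whose registers hold noncommutative polynomials and are updated by noncommutative polynomial maps, provided the number of nonzero homogeneous components stays bounded. The bound need not be known, the degrees and the gaps between them are unrestricted, and the ground field is any computable field. Registers that are only ever multiplied from the left are exempt from the hypothesis. By means of linear representations we also treat rational outputs, and registers given by fixed rational expressions in homogeneous polynomials.

As consequences, equivalence is decidable for semi-compatible random substitutions, for macro tree transducers on words whose parameters occur at boundedly many depths, and for HDT0L compositions of uniform morphisms.

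\section{Introduction}

The equivalence of two HDT0L systems, of two streaming string transducers, or of two top-down tree-to-string transducers can be decided by the so-called Hilbert method \cite{Ho00,BDSW17,SMK18,Bo19}. Words are coded by $2\times2$ matrices, concatenation becomes a polynomial map, and Hilbert's basis theorem shows that finitely many inputs suffice for a test. Matters are different when a register holds a linear combination of words. Take the random Fibonacci substitution \cite{GL89}, which replaces $a$ by $ab$ with probability $p$ and by $ba$ otherwise, and replaces $b$ by $a$. The laws of the words grown from $a$ and $b$ are noncommutative polynomials $u$ and $v$, and one step of the process is
\begin{equation}\label{eq:fib}
(u,v)\longmapsto\big(p\,uv+(1-p)\,vu,\ u\big).
\end{equation}
How can we decide whether two recursions of this kind give the same polynomial at every step?

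Both halves of the Hilbert method fail here. The free algebra has infinite ascending chains of ideals. Nor can it be coded faithfully by matrices of a fixed size $n$: by the Amitsur--Levitzki theorem \cite{AL50}, the standard polynomial in $2n$ distinct words of equal length vanishes on all $n\times n$ matrices, although it is nonzero and even homogeneous. Such identities also obstruct matrix substitution as a test for unambiguous grammars \cite{Ma22}.

There is, however, a faithful commutative coding in which each letter remembers its position \cite{LL13}. The word $ab$ becomes $a_0b_1T^2$, where moving $T$ to the right past a coefficient applies the shift $\sigma$ of all indices. Homogeneous polynomials become single terms $u=cT^d$ and $v=c'T^e$, and the first entry of \eqref{eq:fib} turns into
\begin{equation}\label{eq:fib2}
\big(p\,c\,\sigma^d(c')+(1-p)\,c'\,\sigma^e(c)\big)\,T^{d+e}.
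\end{equation}
The degrees $d$ and $e$ are unbounded. We therefore treat $\sigma^d$ and $\sigma^e$ as \emph{unknown commuting endomorphisms}, on the same footing as the unknown coefficients $c$ and $c'$. Every equation between $u$ and $v$ is then a partial difference equation, and the basis theorem of Ritt, Raudenbush and R.~M.~Cohn can take over the role of Hilbert's theorem.

This leads to the following results.
\begin{itemize}
\item Zeroness is decidable for noncommutative polynomial automata whose registers have boundedly many homogeneous components (Theorem \ref{thm:main}). Having at most $k$ components turns out to be a difference equation as well, so the algorithm finds and certifies the bound by itself.
\item The vanishing of a rational expression at homogeneous polynomials is equivalent to a finite system of difference equations which does not depend on their degrees (Theorem \ref{thm:rational}). This gives computable test sets for rational outputs, and for certain automata with unboundedly many components (Theorem \ref{thm:template}).
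\item Equivalence is decidable for the three models named in the abstract (Theorems \ref{thm:L}, \ref{thm:mtt} and \ref{thm:endo}).
\end{itemize}

The architecture of our algorithm is due to Culik and Karhum\"aki \cite{CK83}. They reduced HDT0L equivalence to Ehrenfeucht's conjecture, later proved in \cite{AL85,Gu86}, by searching for a stage at which a chain of systems of equations stops growing. For commuting registers the method is well developed \cite{BDSW17,Cl26}. Adding unrestricted substitution to such registers makes zeroness undecidable \cite{BPS18}, while some restricted forms of substitution are decidable \cite{Sc21}. In \eqref{eq:fib2} the substitutions commute, but they are themselves computed by the automaton.

The equivalence problem for deterministic macro tree transducers \cite{EV85} was raised by Engelfriet \cite{En80}. It is known to be decidable for linear size increase \cite{EM06}, for transducers that do not copy their parameters (through \cite{SMK18}), and for separated non-nested transducers \cite{MS19}. Theorem \ref{thm:mtt} allows any number of parameters to be copied inside nested calls, with outputs of exponential height and doubly exponential size. We do not settle Engelfriet's problem in general. Our inputs are words, and zeroness for unrestricted noncommutative registers remains open; see also Remark \ref{rem:trees}.

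The plan of the paper is this. Sect.~\ref{sec:automata} introduces the automata. In Sect.~\ref{sec:operators} we pass to difference operators, and in Sect.~\ref{sec:equations} to difference equations. Sect.~\ref{sec:algorithm} contains the algorithm. Rational expressions are treated in Sect.~\ref{sec:rational}, and Sect.~\ref{sec:applications} closes with applications and examples.

\section{An Introduction to NC Polynomial Automata}\label{sec:automata}

Throughout, $\KK$ is a field and ``NC'' stands for ``noncommutative''. In algorithmic statements $\KK$ is assumed to be computable. For a finite alphabet $X$, we write $\KX$ for the algebra of NC polynomials, graded by word length. The empty word is $\emptyset$.

\subsection{Registers and Updates}

Fix integers $0\le m\le r$ and noncommuting variables $Y=(Y_1,\dots,Y_r)$. We call $Y_1,\dots,Y_m$ \df{inner} and the other variables \df{terminal}. A polynomial $g\in\KK\langle Y\rangle$ is \df{admissible} if terminal variables occur only at the right end of its monomials, that is,
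\begin{equation}\label{eq:admissible}
g=g_0+\sum_{l>m}g_lY_l\qquad\text{with }g_0,g_l\in\KK\langle Y_1,\dots,Y_m\rangle.
\end{equation}
For $m=r$ every polynomial is admissible. Terminal variables are needed only in Sect.~\ref{subsec:mtt}.

\begin{definition}\label{def:automaton}
An \df{NC polynomial automaton} over a unital $\KK$-algebra $\cA$ consists of
\begin{itemize}
\item a finite input alphabet $\Sigma$,
\item for each $a\in\Sigma$ an \df{update} $\varphi_a$, which is an $r$-tuple of admissible polynomials whose first $m$ entries involve only inner variables,
\item an admissible \df{output polynomial} $f$,
\item and an initial tuple $y\in\cA^r$ of \df{registers}.
\end{itemize}
We put $\varphi_\emptyset=Y$ and $\varphi_{wa}=\varphi_a(\varphi_w)$. The output on $w\in\Sigma^*$ is $f(\varphi_w(y))$, and the automaton is \df{zero} if all its outputs vanish.
\end{definition}

Substituting an update into \eqref{eq:admissible} preserves this form. Hence each $\varphi_w$ is again an update and each $f(\varphi_w)$ is admissible. Note also that $\varphi_{aw}(y)=\varphi_w(\varphi_a(y))$.

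\begin{prob}\label{prob:zero}
Given an NC polynomial automaton over $\KX$, decide whether it is zero.
\end{prob}

Equivalence of two automata reduces to Problem \ref{prob:zero}: run them side by side and subtract the outputs.

\subsection{Constants and Finite Control}\label{subsec:control}

Letters of $X$ may be used in the updates and in the output, since we can store them in inner registers that never change. A deterministic finite control comes for free as well. Add an inner register $Y_p$ for each control state $p$, holding $1$ if $p$ is the current state and $0$ otherwise. These registers are updated linearly, and updates $\varphi_{p,a}$ and outputs $f_p$ which depend on the state are replaced by $\sum_pY_p\varphi_{p,a}$ and $\sum_pY_pf_p$. In particular, the inputs may be restricted to a regular language.

\section{NC Polynomials as Difference Operators}\label{sec:operators}

\subsection{Difference Domains}

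A \df{difference domain} $(R,\Gamma)$ consists of a commutative $\KK$-algebra $R$ which is a domain, a commutative cancellative monoid $\Gamma$, and an action of $\Gamma$ on $R$ by injective $\KK$-algebra endomorphisms $\sigma^\gamma$. The action need not be faithful. The algebra $R[\Gamma]$ of \df{difference operators} consists of the finite formal sums $\sum_\gamma c_\gamma T^\gamma$ with $c_\gamma\in R$, multiplied by the rule
$$(cT^\gamma)(c'T^\delta)=c\,\sigma^\gamma(c')\,T^{\gamma+\delta}.$$
It acts on $R$ by $(cT^\gamma)\bullet b=c\,\sigma^\gamma(b)$. We write $\#z$ for the number of nonzero coefficients of $z\in R[\Gamma]$. We call $(R,\Gamma)$ computable if the operations and equality in $R$ and $\Gamma$, and the action, are computable.

\begin{definition}
A tuple $y\in R[\Gamma]^r$ is \df{$k$-sparse} if $\#y_i\le k$ for $1\le i\le m$. An automaton over $R[\Gamma]$ is $k$-sparse if $\varphi_w(y)$ is $k$-sparse for every $w$. It is \df{sparse} if it is $k$-sparse for some $k$.
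\end{definition}

\subsection{The Letterplace Embedding}

Let $R_X$ be the commutative polynomial ring over $\KK$ in the variables $x_i$, for $x\in X$ and $i\in\ZZ$. Let $\NN$ act by the powers of the shift $\sigma(x_i)=x_{i+1}$. The next lemma is well known; see \cite{LL13}.

\begin{lem}\label{lem:letterplace}
The homomorphism $\KX\to R_X[\NN]$ with $x\mapsto x_0T$ is injective. If $z$ is the image of a polynomial, then $\#z$ is the number of its nonzero homogeneous components.
\end{lem}

\begin{proof}
A word $x^{(0)}\cdots x^{(d-1)}$ is sent to $x^{(0)}_0\cdots x^{(d-1)}_{d-1}T^d$. Different words of length $d$ give different monomials in front of $T^d$.
\end{proof}

We regard $\KX$ as a subalgebra of $R_X[\NN]$. Thus sparseness limits the number of \emph{degrees} that occur in an inner register. It puts no bound on the number of monomials.

\subsection{Counting Terms by a Determinant}

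Given $(R,\Gamma)$, let $\widehat R=R[\psi_\gamma:\gamma\in\Gamma]$ be the polynomial ring in new variables, and put $\sigma^\delta(\psi_\gamma)=\psi_{\gamma+\delta}$. Because $\Gamma$ is cancellative, $(\widehat R,\Gamma)$ is again a difference domain. We abbreviate $\psi=\psi_0$. The following is a variant of the Hankel criterion used in sparse interpolation \cite{BT88}.

\begin{lem}\label{lem:hankel}
For $z\in R[\Gamma]$ and $k\ge0$, we have $\#z\le k$ if and only if
$$\det\big(z\bullet\psi^{i+j+1}\big)_{i,j=0}^k=0 .$$
In particular, $z=0$ if and only if $z\bullet\psi=0$.
\end{lem}

\begin{proof}
Write $z=\sum_{\gamma\in S}c_\gamma T^\gamma$ with all $c_\gamma\ne0$, and order $S$ arbitrarily. The $(i,j)$ entry of the matrix is $\sum_\gamma\psi_\gamma^i\,(c_\gamma\psi_\gamma)\,\psi_\gamma^j$. By the Cauchy--Binet formula, the determinant equals
$$\sum_{B\subseteq S,\ |B|=k+1}\ \ \prod_{\gamma\in B}c_\gamma\psi_\gamma\prod_{\substack{\gamma,\delta\in B\\ \gamma<\delta}}(\psi_\gamma-\psi_\delta)^2 .$$
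If $|S|\le k$, the sum is empty. Otherwise each summand is nonzero, since $\widehat R$ is a domain. Every monomial of the summand for $B$ involves exactly the variables $\psi_\gamma$ with $\gamma\in B$, so different summands cannot cancel.
\end{proof}

\section{NC Equations as Difference Equations}\label{sec:equations}

\subsection{Perfect Ideals}

The ring $D$ of \df{difference polynomials} with $e$ shifts, in finitely many indeterminates $V_1,\dots,V_t$, is the commutative polynomial ring over $\KK$ in the variables $\sigma^\tau V_j$, for $\tau\in\NN^e$. With the obvious action, $(D,\NN^e)$ is a difference domain. An ideal $I\subseteq D$ is \df{perfect} if
\begin{itemize}
\item[(P1)] $P\in I$ implies $\sigma^\tau(P)\in I$ for all $\tau\in\NN^e$, and
\item[(P2)] $\sigma^{\tau_1}(P)\cdots\sigma^{\tau_j}(P)\in I$ implies $P\in I$, for all $j\ge1$ and all $\tau_1,\dots,\tau_j\in\NN^e$, repetitions allowed.
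\end{itemize}
The smallest perfect ideal containing a set $E$ is denoted by $\{E\}$. The next theorem is the only substantial result that we quote.

\begin{thm}[Ritt--Raudenbush \cite{RR39} for $e=1$, Cohn \cite{Co70} in general]\label{thm:basis}
Every ascending chain of perfect ideals of $D$ is eventually constant.
\end{thm}

It holds in every characteristic; a textbook proof is in \cite[Sect.~2.5]{Le08}.

\begin{rem}\label{rem:re}
The ideal $\{E\}$ consists of the polynomials that can be derived from $E\cup\{0\}$ in finitely many steps by addition, multiplication by elements of $D$, and the rules (P1) and (P2). Each step is checked by a computation in $D$. For finite $E$, the set $\{E\}$ is therefore recursively enumerable, uniformly in $E$. We will never need to certify that a polynomial lies outside $\{E\}$.
\end{rem}

\subsection{The Generic Sparse Tuple}\label{subsec:generic}

Fix $k\ge1$. We take $e=mk$ and denote the standard basis of $\NN^e$ by $\varepsilon_{ij}$, where $1\le i\le m$ and $1\le j\le k$. Let $D$ have the indeterminates $A_{ij}$, $Z_l$ for $m<l\le r$, and $\Psi$. Define the operators
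$$\by_i=\sum_{j=1}^kA_{ij}\,T^{\varepsilon_{ij}}\in D[\NN^e],\qquad 1\le i\le m .$$
To an admissible $g$ as in \eqref{eq:admissible}, and to a polynomial $q$ in the inner variables, we attach the elements
$$[g]=g_0(\by)\bullet\Psi+\sum_{l>m}g_l(\by)\bullet Z_l
\qquad\text{and}\qquad
H(q)=\det\big(q(\by)\bullet\Psi^{i+j+1}\big)_{i,j=0}^k$$
of $D$. Both can be computed explicitly.

\begin{lem}\label{lem:translate}
Let $(R,\Gamma)$ be a difference domain and let $y\in R[\Gamma]^r$ be $k$-sparse. There is a perfect prime ideal $\fp_y\subseteq D$ such that, for all $g$ and $q$ as above,
$$g(y)=0\iff[g]\in\fp_y,\qquad\qquad \#q(y)\le k\iff H(q)\in\fp_y .$$
\end{lem}

\begin{proof}
Write $y_i=\sum_{j=1}^ka_{ij}T^{\gamma_{ij}}$ for $i\le m$, allowing zero coefficients. Let $\pi:\NN^e\to\Gamma$ be the monoid homomorphism with $\pi(\varepsilon_{ij})=\gamma_{ij}$. Define a $\KK$-algebra homomorphism $\ev:D\to\widehat R$ by
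\begin{equation}\label{eq:ev}
\sigma^\tau A_{ij}\mapsto\sigma^{\pi(\tau)}(a_{ij}),\qquad
\sigma^\tau Z_l\mapsto\sigma^{\pi(\tau)}(y_l\bullet\psi),\qquad
\sigma^\tau\Psi\mapsto\psi_{\pi(\tau)},
\end{equation}
and let $\fp_y$ be its kernel. The identity
\begin{equation}\label{eq:equivariant}
\ev(\sigma^\tau(P))=\sigma^{\pi(\tau)}(\ev(P))
\end{equation}
holds for the variables of $D$, and hence for all $P\in D$. It gives (P1). Since $\widehat R$ is a domain, $\fp_y$ is prime. If a product of shifts of $P$ lies in $\fp_y$, then $\sigma^{\pi(\tau)}(\ev(P))=0$ for some $\tau$. As $\sigma^{\pi(\tau)}$ is injective, $\ev(P)=0$. This gives (P2).

By \eqref{eq:equivariant}, we have $\ev(\by_i\bullet P)=y_i\bullet\ev(P)$. Iterating, we get $\ev(q(\by)\bullet P)=q(y)\bullet\ev(P)$ for every polynomial $q$ in the inner variables. Therefore
\begin{align*}
\ev([g])&=g_0(y)\bullet\psi+\sum_{l>m}g_l(y)\bullet(y_l\bullet\psi)=g(y)\bullet\psi,\\
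\ev(H(q))&=\det\big(q(y)\bullet\psi^{i+j+1}\big)_{i,j=0}^k .
\end{align*}
Both equivalences now follow from Lemma \ref{lem:hankel}.
\end{proof}

Different $\tau,\tau'\in\NN^e$ may have the same image under $\pi$, and the corresponding terms of $g(y)$ may then cancel. No case distinction is needed for this. Such a coincidence is recorded by the element $\sigma^\tau\Psi-\sigma^{\tau'}\Psi$ of $\fp_y$.

\subsection{Compactness}

A first consequence is a version of Ehrenfeucht's conjecture, valid in every characteristic.

\begin{cor}\label{cor:compact}
Let $k\ge1$. Every system of NC polynomial equations over $\KX$ in finitely many unknowns has a finite subsystem with the same solutions among tuples of polynomials having at most $k$ nonzero homogeneous components each.
\end{cor}

\begin{proof}
Treat the letters of $X$ as further unknowns and take $m=r$. By Theorem \ref{thm:basis}, the perfect ideal generated by the $[g]$, for $g$ in the system, is generated by finitely many of them. Apply Lemmas \ref{lem:letterplace} and \ref{lem:translate}.
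\end{proof}

\section{Explicit Algorithm for Zeroness}\label{sec:algorithm}

\subsection{A Uniform Test Set}

Fix the updates, the output polynomial, and $k\ge1$. We say that a tuple $y$ \df{passes} a word $w$ if $\varphi_w(y)$ is $k$-sparse and $f(\varphi_w(y))=0$.

\begin{thm}\label{thm:test}
There is a number $n_k$, computable from the updates, $f$ and $k$, with the following property:
\begin{quote}
For any difference domain $(R,\Gamma)$ over $\KK$, a tuple $y\in R[\Gamma]^r$ that passes all words of length at most $n_k$ passes all words.
\end{quote}
\end{thm}

\begin{proof}
Let $\varphi_{w,i}$ be the $i$th entry of $\varphi_w$. Let $E_n\subseteq D$ be the finite set of all
$$[f(\varphi_w)]\quad\text{and}\quad H(\varphi_{w,i}),\qquad\text{where }|w|\le n\text{ and }1\le i\le m .$$
By Theorem \ref{thm:basis}, there is an $n$ with
\begin{equation}\label{eq:stable}
E_{n+1}\subseteq\{E_n\}.
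\end{equation}
By Remark \ref{rem:re}, we find such an $n$ by enumerating all the ideals $\{E_n\}$ in parallel. We take it as $n_k$.

Call a tuple \emph{good} if it passes all words of length at most $n$. A good tuple $y$ passes the empty word, so it is $k$-sparse, and Lemma \ref{lem:translate} gives $E_n\subseteq\fp_y$. Since $\fp_y$ is perfect, \eqref{eq:stable} yields $E_{n+1}\subseteq\fp_y$. By Lemma \ref{lem:translate} again, $y$ passes all words of length at most $n+1$. In view of $\varphi_{aw}(y)=\varphi_w(\varphi_a(y))$, this shows that $\varphi_a(y)$ is good for each $a\in\Sigma$. By induction every $\varphi_w(y)$ is good. In particular it passes the empty word, which means that $y$ passes $w$.
\end{proof}

\subsection{The Algorithm}

\begin{algorithm}\label{alg:zero}
Let an automaton over $R[\Gamma]$ be given, where $(R,\Gamma)$ is computable. For $k=1,2,\dots$ do the following:
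\begin{enumerate}
\item Compute the number $n_k$ of Theorem \ref{thm:test}.
\item Compute $\varphi_w(y)$ and $f(\varphi_w(y))$ for all $w$ with $|w|\le\max(k,n_k)$.
\item If one of these outputs is nonzero, stop and answer ``not zero''.
\item If $\varphi_w(y)$ is $k$-sparse for all $w$ with $|w|\le n_k$, stop and answer ``zero''.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:main}
For NC polynomial automata over $\KX$, and more generally over $R[\Gamma]$ for a computable difference domain $(R,\Gamma)$, the following hold:
\begin{itemize}
\item[(i)] Given $k\ge1$, it is decidable whether the automaton is $k$-sparse.
\item[(ii)] Any answer of Algorithm \ref{alg:zero} is correct. The algorithm stops if the automaton is sparse or is not zero.
\end{itemize}
In particular, zeroness is decidable for sparse automata.
\end{thm}

\begin{proof}
For (i), apply Theorem \ref{thm:test} with $f=0$. In (ii), the answer ``not zero'' comes with a witness, and the answer ``zero'' is correct by Theorem \ref{thm:test}. If the output on $w$ is nonzero, the algorithm stops at the latest in round $\max(1,|w|)$. If the automaton is $k$-sparse, it stops at the latest in round $k$.
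\end{proof}

\section{Rational Expressions and Their Linear Representations}\label{sec:rational}

The polynomial $1+h+\dots+h^{d-1}$, for homogeneous $h\neq0$ of positive degree, has $d$ components. But it equals $(1-h^d)(1-h)^{-1}$, a fixed rational expression in two homogeneous polynomials. We now extend the test sets to registers of this kind. In this section there are no terminal variables.

\subsection{Evaluation of Rational Expressions}

Let $F$ be the field of fractions of $R_X$. The shift $\sigma$ extends to an automorphism of $F$. Let $\DD$ be the skew field of Laurent series $\sum_{d\ge d_0}c_dT^d$ over $F$, with $Tc=\sigma(c)T$. The letterplace embedding extends, degree by degree, to an embedding of the NC power series in $X$ into $\DD$.

A \df{rational expression} in $U=(U_1,\dots,U_s)$ is built from scalars and variables by sums, products and inverses. It is \df{defined} at $h\in\DD^s$ if its evaluation never inverts $0$. If the evaluation can be carried out within the NC power series, then it gives the same value in $\DD$.

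The following form of the linearization trick, with control of the domain, is the existence theorem for formal linear representations in \cite[Sect.~4]{HMS18}, where its history is also discussed. It is stated there over the real and complex numbers, so we recall the construction.

\begin{lem}\label{lem:linearization}
From a rational expression $g$ one can compute a square pencil $M=M_0+M_1U_1+\dots+M_sU_s$, with matrices $M_i$ over $\KK$, with the following property. Whenever $g$ is defined at $h\in\DD^s$, we have $g(h)=0$ if and only if $M(h)$ is singular over $\DD$.
\end{lem}

\begin{proof}
We construct a square pencil $Q$, a scalar row $u$ and a scalar column $v$ such that $Q(h)$ is invertible and $g(h)=uQ(h)^{-1}v$ wherever $g$ is defined. For a scalar or a variable $\lambda$, for a product $g_1g_2$, and for an inverse $g_1^{-1}$, take as $(u,Q,v)$, respectively,
\begin{gather*}
\left(\begin{pmatrix}1&0\end{pmatrix},\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\begin{pmatrix}0\\1\end{pmatrix}\right),\qquad
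\left(\begin{pmatrix}u_1&0\end{pmatrix},\begin{pmatrix}Q_1&-v_1u_2\\0&Q_2\end{pmatrix},\begin{pmatrix}0\\v_2\end{pmatrix}\right),\\
\left(\begin{pmatrix}1&0\end{pmatrix},\begin{pmatrix}0&u_1\\-v_1&Q_1\end{pmatrix},\begin{pmatrix}1\\0\end{pmatrix}\right).
\end{gather*}
For a sum take the direct sum. The first two rules follow by inverting a block triangular matrix. In the third, the Schur complement of $Q_1(h)$ is $g_1(h)$. For the same reason, $M=\left(\begin{smallmatrix}0&u\\-v&Q\end{smallmatrix}\right)$ has the required property.
\end{proof}

\subsection{Singularity as a System of Difference Equations}

We use the ring $D$ of Sect.~\ref{subsec:generic} for $s$ inner variables and $k=1$. It has $s$ shifts and the indeterminates $A_1,\dots,A_s,\Psi$. For a tuple $h$ of homogeneous polynomials $h_i=a_iT^{d_i}$, the ideal $\fp_h$ is the kernel of the map $\ev$ in \eqref{eq:ev}. We extend $\pi$ to the homomorphism $\ZZ^s\to\ZZ$ with $\pi(\varepsilon_i)=d_i$.

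\begin{thm}\label{thm:rational}
From a rational expression $g$ one can compute a finite set $E(g)\subseteq D$ with the following property. For every tuple $h\in\KX^s$ of homogeneous polynomials at which $g$ is defined,
$$g(h)=0\iff E(g)\subseteq\fp_h .$$
\end{thm}

\begin{proof}
Let $M$ be the pencil of Lemma \ref{lem:linearization}, say of size $N$. Let $B_j\subseteq\NN^s$ be the set of vectors with coordinate sum at most $j$. Since $|B_j|$ grows polynomially, we can fix $J\ge1$ with $(1+1/N)^J>|B_J|$.

\emph{Step 1: if $M(h)$ is singular, there is a nonzero row}
$$\xi=\sum_{\gamma\in\pi(B_{J-1})}\xi_\gamma T^\gamma,\qquad\xi_\gamma\in F^N,\qquad\text{\emph{with}}\quad\xi M(h)=0 .$$
This is Tamari's counting argument \cite{Ta54}. By the choice of $J$, there is $j<J$ with $|\pi(B_{j+1})|<(1+1/N)\,|\pi(B_j)|$. As $M(h)$ is singular, one of its columns is a right $\DD$-linear combination of the other $N-1$, and it suffices to annihilate these. For $\xi$ supported on $\pi(B_j)$, we have
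$$\xi M(h)=\sum_\gamma\Big(\xi_\gamma M_0\,T^\gamma+\sum_{i=1}^s\xi_\gamma M_i\,\sigma^\gamma(a_i)\,T^{\gamma+d_i}\Big).$$
So we must solve $(N-1)|\pi(B_{j+1})|$ homogeneous linear equations over $F$ in $N|\pi(B_j)|$ unknowns. There are more unknowns than equations.

\emph{Step 2: a finite list of cases.} Let $\cL$ be the finite set of subgroups $L=\ZZ^s\cap\operatorname{span}_\QQ(C)$, where $C$ runs over the subsets of $B_J-B_J$. Each quotient $\ZZ^s/L$ is free abelian. Write $B_j/L$ for the image of $B_j$ in it. If $\pi(L)=0$, then $\ZZ^s/L$ acts on $F$ through $\pi$, and we can form the matrix
$$M_L=M_0+\sum_{i=1}^sM_i\,a_i\,T^{\varepsilon_i}$$
over $F[\ZZ^s/L]$. The homomorphism $F[\ZZ^s/L]\to\DD$ induced by $\pi$ sends $M_L$ to $M(h)$. Consider the condition
\begin{itemize}
\item[$(C_L)$] $\pi(L)=0$, and $\xi M_L=0$ for some nonzero row $\xi$ over $F[\ZZ^s/L]$ supported on $B_{J-1}/L$.
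\end{itemize}
We claim that $M(h)$ is singular if and only if $(C_L)$ holds for some $L\in\cL$.

Let $M(h)$ be singular, and take the $L$ given by $C=(B_J-B_J)\cap\ker\pi$. Then $\pi(L)=0$, and $\pi$ is injective on $B_J/L$. The row from Step 1 thus lifts to a nonzero row $\xi$ supported on $B_{J-1}/L$. The product $\xi M_L$ is supported on $B_J/L$ and has image $0$ over $\DD$, so it is $0$.

Conversely, assume $(C_L)$. Here the image of $\xi$ over $\DD$ may vanish, so we argue as follows. The surjection of free abelian groups $\ZZ^s/L\to\pi(\ZZ^s)$ splits, and its kernel acts trivially on $F$. Hence $F[\ZZ^s/L]$ is a Laurent polynomial ring in central variables $t_1,\dots,t_b$ over the subring $F[\pi(\ZZ^s)]$ of $\DD$. Setting all $t_i=1$ turns $M_L$ into $M(h)$. Multiply $\xi$ by a monomial in the $t_i$ to make it a polynomial, and expand it in powers of $t_1-1,\dots,t_b-1$. A nonzero coefficient $\xi'$ of least total degree satisfies $\xi'M(h)=0$. This proves the claim.

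\emph{Step 3: equations.} Fix $L\in\cL$. By the definition of $\cL$, we have $\pi(L)=0$ if and only if
\begin{equation}\label{eq:coincide}
\sigma^\tau\Psi-\sigma^{\tau'}\Psi\in\fp_h\qquad\text{for all }\tau,\tau'\in B_J\text{ with }\tau-\tau'\in L .
\end{equation}
Choose a representative $\tau\in B_{J-1}$ for each element of $B_{J-1}/L$. If \eqref{eq:coincide} holds, then $\xi M_L=0$ is a homogeneous linear system over $F$ in $\nu=N|B_{J-1}/L|$ unknowns. Its matrix is the image under $\ev$ of an explicit matrix $W_L$ over $D$, independent of $h$, whose entries are $\KK$-linear combinations of $1$ and the $\sigma^\tau A_i$. There is a nonzero solution if and only if all $\nu\times\nu$ minors of $W_L$ lie in $\fp_h$.

Let $E_L$ consist of these minors and the polynomials in \eqref{eq:coincide}. Then $(C_L)$ is equivalent to $E_L\subseteq\fp_h$. Let $E(g)$ be the set of all products $\prod_{L\in\cL}P_L$ with $P_L\in E_L$. Since $\fp_h$ is prime, it contains $E(g)$ if and only if it contains one of the sets $E_L$.
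\end{proof}

\subsection{Test Sets for Rational Registers}

Let $\rho=(\rho_1,\dots,\rho_r)$ be a tuple of rational expressions in $U$. We say that $y\in\DD^r$ has \df{type} $\rho$ if $y=\rho(h)$ for some tuple $h$ of homogeneous polynomials at which $\rho$ is defined.

\begin{thm}\label{thm:template}
Let polynomial updates $\varphi_a$, a rational expression $f$ in $Y$, and a type $\rho$ be given. One can compute a number $n$ with the following property:
\begin{quote}
Suppose that, for every $w$, the tuple $\varphi_w(y)$ has type $\rho$ and $f$ is defined at it. If $f(\varphi_w(y))=0$ for $|w|\le n$, then $f(\varphi_w(y))=0$ for all $w$.
\end{quote}
\end{thm}

\begin{proof}
Let $g_w$ be the rational expression $f(\varphi_w(\rho))$, and let $E_n$ be the union of the sets $E(g_w)$ for $|w|\le n$. As in \eqref{eq:stable}, we can find an $n$ with $E_{n+1}\subseteq\{E_n\}$.

We show by induction on $|v|$ that $f(\varphi_{vw}(y))=0$ whenever $|w|\le n$. For $v=\emptyset$ this is the assumption. Suppose it holds for $v$, and write $\varphi_v(y)=\rho(h)$. Every $g_w$ is defined at $h$, with value $f(\varphi_{vw}(y))$. By Theorem \ref{thm:rational}, $E_n\subseteq\fp_h$. Hence $E_{n+1}\subseteq\fp_h$, and so $g_w(h)=0$ for $|w|\le n+1$. This gives the assertion for all words $va$ with $a\in\Sigma$.
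\end{proof}

Here the type $\rho$ must be supplied, and the theorem does not check that the registers have it. For sparse automata no such information is needed.

\begin{cor}\label{cor:rational}
For sparse automata over $\KX$ without terminal registers, zeroness remains decidable when the output is a rational expression that is defined at all reachable tuples.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:main}(i) to find a $k$ for which the automaton is $k$-sparse. Then apply Theorem \ref{thm:template} with $\rho_i=U_{i1}+\dots+U_{ik}$.
\end{proof}

\section{Equivalence Problems}\label{sec:applications}

\subsection{L Systems with Multiplicities and Random Substitutions}

A \df{weighted HT0L system} consists of a finite alphabet $B$, algebra endomorphisms $\theta_a$ of $\KK\langle B\rangle$ for $a\in\Sigma$, an algebra homomorphism $\eta:\KK\langle B\rangle\to\KX$, and an axiom $\omega\in\KK\langle B\rangle$. On $w=a_1\cdots a_n$ it generates the polynomial $\eta\theta_w(\omega)$, where $\theta_w=\theta_{a_1}\circ\dots\circ\theta_{a_n}$. Two systems are equivalent if they generate the same polynomial for every $w$. If $\omega$ and the images of all letters are probability distributions on words, this polynomial is the law of the word obtained by substituting each letter independently.

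We call a system \df{semi-compatible} if, for all $a$ and $b$, the words occurring in $\theta_a(b)$ are permutations of one another, and $\eta(b)$ is homogeneous. This is a standard hypothesis on random substitutions \cite{Go20}, and \eqref{eq:fib} satisfies it.

\begin{thm}\label{thm:L}
Equivalence is decidable for weighted HT0L systems in which the number of different lengths of the words in $\eta\theta_w(b)$ is bounded independently of $w\in\Sigma^*$ and $b\in B$. In particular, it is decidable whether two semi-compatible random substitutions with rational probabilities generate the same law at every level.
\end{thm}

\begin{proof}
Use one inner register $y_b(w)=\eta\theta_w(b)$ for each $b\in B$. Then $y_b(wa)$ is the polynomial $\theta_a(b)$ evaluated at $y(w)$, and the output is $\omega$ evaluated at $y(w)$. By Lemma \ref{lem:letterplace} this automaton is sparse, so Theorem \ref{thm:main} applies to the difference of two such automata. In a semi-compatible system, all words in $\theta_w(b)$ have the same letter counts, by induction on $|w|$. Hence $y_b(w)$ is homogeneous.
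\end{proof}

\subsection{Macro Tree Transducers}\label{subsec:mtt}

Let $\Delta$ be a finite ranked alphabet. A (total, deterministic) \df{macro tree transducer on words} has a finite ranked set $S$ of states and an initial state of rank $0$. A state $q$ of rank $j$ maps each $w\in\Sigma^*$ to a tree $q^w$ over $\Delta$ whose leaves may be labelled by \df{parameters} $z_1,\dots,z_j$. The trees $q^\emptyset$ are given. For each $a\in\Sigma$ there is a rule for $q$, which is a term over $\Delta\cup S$ in $z_1,\dots,z_j$. The tree $q^{aw}$ is the value of this term when each state $p$ is interpreted as the operation that substitutes its arguments for the parameters of $p^w$. The output on $w$ is the tree of the initial state.

\begin{thm}\label{thm:mtt}
Equivalence is decidable for macro tree transducers on words with the following property: for some $k$, each parameter occurs at no more than $k$ different depths in each tree $q^w$. The number $k$ need not be given.
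\end{thm}

\begin{proof}
Let $\KK=\QQ$, and let $X$ consist of the pairs $(\delta,i)$ with $\delta\in\Delta$ and $0\le i\le\operatorname{rank}\delta$. The path from the root of a tree to a node is a word over $X$, in which $(\delta,i)$ with $i\ge1$ stands for the step from a node labelled $\delta$ to its $i$th child.

For a tree $t$ and $j\ge1$, let $t_j\in\QQ\langle X\rangle$ be the sum of the paths to the leaves labelled $z_j$. Let $t_0$ be the sum of the words $u\,(\delta,0)$, where $u$ is the path to a node labelled $\delta\in\Delta$. A tree without parameters is determined by $t_0$. If $t'$ arises from $t$ by substituting $s^{(j)}$ for each $z_j$, then
\begin{equation}\label{eq:paths}
t'_i=\sum_{j\ge1}t_j\,s^{(j)}_i\quad(i\ge1),\qquad\qquad t'_0=t_0+\sum_{j\ge1}t_j\,s^{(j)}_0 .
\end{equation}

Take the polynomials $(q^w)_j$ with $j\ge1$, together with the letters of $X$, as inner registers. Take the $(q^w)_0$ as terminal registers. By \eqref{eq:paths} and induction on the term in a rule, the registers for $aw$ arise from those for $w$ by an update in the sense of Definition \ref{def:automaton}. We obtain an automaton that reads the input from right to left and outputs the polynomial $t_0$ of the output tree $t$.

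For $j\ge1$, the degrees occurring in $(q^w)_j$ are exactly the depths of $z_j$ in $q^w$. So the automaton is sparse, and Theorem \ref{thm:main} applies.
\end{proof}

No condition is placed on the number of occurrences of a parameter, or on the depths of the leaves of the final output. By Sect.~\ref{subsec:control}, the proof also covers regular look-ahead.

\begin{rem}\label{rem:trees}
For tree inputs, the commutative Hilbert method uses the fact that the equations of a product of two sets follow from the equations of the factors. For perfect closure this can fail. Indeed, for a letter $x$, the equations $ux=xu$ and $vx=xv$ imply $uv=vu$ in $\KX$. They do not imply it for $1$-sparse operators in general. Take $R=\KK[t]$ and $\Gamma=\NN^2$, where $(1,0)$ acts trivially and $(0,1)$ acts by $t\mapsto t+1$, and put $x=T^{(1,0)}$, $u=T^{(0,1)}$ and $v=t$. This is why our argument is confined to word inputs.
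\end{rem}

\subsection{Compositions of Morphisms}

The last application uses a difference domain other than $R_X$. Let $\ell:X^*\to\NN^d$ be a homomorphism such that the vectors $\ell(x)$, for $x\in X$, are nonzero and span $\QQ^d$. Let $\alpha_b$, for $b$ in a finite alphabet $B$, be endomorphisms of $X^*$ such that
\begin{equation}\label{eq:lengths}
\ell\circ\alpha_b=G_b\,\ell\qquad\text{for commuting nonsingular integer matrices }G_b .
\end{equation}
For $d=1$ this covers non-erasing uniform morphisms, whose lengths may differ from one morphism to another. For $d=|X|$ it covers morphisms with commuting nonsingular incidence matrices. We put $\alpha_u=\alpha_{b_1}\circ\dots\circ\alpha_{b_n}$ for $u=b_1\cdots b_n$.

\begin{thm}\label{thm:endo}
Assume \eqref{eq:lengths}. Given endomorphisms $\theta_a$ of $B^*$ for $a\in\Sigma$, and words $u,v\in B^*$, it is decidable whether $\alpha_{\theta_w(u)}=\alpha_{\theta_w(v)}$ for all $w\in\Sigma^*$.
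\end{thm}

\begin{proof}
Let $R=\QQ[t_1^{\pm1},\dots,t_d^{\pm1}]$. Let $\Gamma$ be the multiplicative monoid generated by the $G_b$, acting by $\sigma^G(t^\mu)=t^{G\mu}$. This is a computable difference domain. For $p\in X^*$ and $x\in X$, consider the abelianized Fox derivative \cite{Fo53}
$$\partial_xp=\sum_{p=p'xp''}t^{\ell(p')}\in R .$$
The coordinate sum of $\ell(p')$ increases strictly with the length of the prefix $p'$, so the elements $\partial_xp$ determine $p$.

Each composition $\alpha$ of the $\alpha_b$ has a unique matrix $G_\alpha\in\Gamma$ with $\ell\circ\alpha=G_\alpha\ell$. Grouping the positions of $\alpha(p)$ by the letter of $p$ from which they come, we find
$$\partial_{x'}\alpha(p)=\sum_{x\in X}\partial_{x'}\alpha(x)\cdot\sigma^{G_\alpha}(\partial_xp).$$
It follows that $\alpha\mapsto\big(\partial_{x'}\alpha(x)\,T^{G_\alpha}\big)_{x',x\in X}$ is an injective monoid homomorphism into the matrices over $R[\Gamma]$.

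Take as inner registers the entries of the matrices of the $\alpha_{\theta_w(b)}$, for $b\in B$. They are updated by matrix multiplication, and each has at most one term. Apply Theorem \ref{thm:main} to each entry of the difference of the matrices for $u$ and $v$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $g_j=Y_1^jY_2^j-Y_3^jY_4^j$. Then $g_{n+1}$ does not lie in the two-sided ideal generated by $g_1,\dots,g_n$. To see this, rewrite $Y_1^{n+1}Y_2^{n+1}$ by these $n$ relations. Every step changes a factor of length at most $2n$ centered in the middle of the word, so the first letter always remains $Y_1$. Thus ideal membership in the free algebra never reduces the system $g_1,g_2,\dots$ to a finite part. By Corollary \ref{cor:compact}, finitely many $g_j$ nevertheless imply all the others on $k$-sparse tuples.
\end{example}

\begin{example}
Let $\Delta$ consist of a binary symbol $\delta$ and a constant $c$. Take states $p,p',s$ of rank $2$, each with the tree $\delta(z_1,z_2)$ on the empty word, and an initial state $q$ with $q^\emptyset=c$. For a single input letter, let the rules be
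\begin{align*}
p&\to p\big(p'(z_1,z_2),\,p'(z_2,z_1)\big),& p'&\to p(z_1,z_2),\\
s&\to\delta\big(z_1,\,p(z_1,z_2)\big),& q&\to s(q,c).
\end{align*}
The tree $p^w$ is a complete binary tree whose height is a Fibonacci number. A leaf carries $z_1$ or $z_2$ according to the parity of the number of right turns on its path. Exchanging $p$ and $p'$ on the right side of the first rule gives an equivalent transducer, which cuts these trees at different heights. Both copy two parameters inside nested calls, and their outputs have doubly exponential size with leaves at unboundedly many depths. Theorem \ref{thm:mtt} applies with $k=2$.
\end{example}

\begin{example}
Let $u(1-\Lambda)^{-1}v$ be a rational series, where $\Lambda$ is a square matrix of linear forms in $X$. Its truncation below degree $d$ equals $u(1-\Lambda^d)(1-\Lambda)^{-1}v$. The entries of $\Lambda^d$ are homogeneous, and those of $(1-\Lambda)^{-1}$ are given by fixed rational expressions in the letters. Hence all truncations have one type $\rho$. Theorem \ref{thm:template} therefore decides zeroness for every automaton whose registers are known to hold homogeneous polynomials or truncations of given rational series, although such an automaton need not be sparse.
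\end{example}

\end{document}
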